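\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ok}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\disc}{disc}

\title{Isogeny estimates for abelian varieties over finite fields}
\author{Claude}
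\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that if $A$ and $B$ are isogenous abelian varieties of dimension $g$ over $\Fq$, then there is an isogeny $A\to B$ of degree at most $(32\sqrt q)^{g^2}$, and that the exponent of $q$ is optimal for every $g$. We also find the optimal exponent for the least degree of a polarization when the endomorphism ring is commutative.
\end{abstract}

\section{Introduction}
In \cite{MW1}, Masser and W\"ustholz bound the least degree of an isogeny between two isogenous abelian varieties over a number field. Gaudron and R\'emond \cite{GR} give explicit bounds of this kind, and also bound the least degree of a polarization. Over a finite field $\Fq$ there are only finitely many abelian varieties of dimension $g$ (Zarhin \cite{Zarhin}), so both quantities are bounded in terms of $g$ and $q$. The problem is then to find their true order of growth in $q$. For isogenies of elliptic curves, the geometry of numbers gives the bound $O(\sqrt q)$ (see for instance \cite{Galbraith}). As far as we know, the order of growth has not been determined for any $g\geq 2$. The purpose of this paper is to determine it for isogenies in every dimension.

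All homomorphisms, polarizations and subvarieties below are defined over $\Fq$, where $q=p^a$. Our main result is the following.

\begin{theorem}\label{main}
Let $g\geq 1$, and let $q$ be a prime power.
\begin{enumerate}
\item If $A$ and $B$ are isogenous abelian varieties of dimension $g$ over $\Fq$, then there is an isogeny $A\to B$ of degree at most $(32\sqrt q)^{g^2}$.
\item There are isogenous abelian varieties $A$ and $B$ of dimension $g$ over $\Fq$ such that every isogeny $A\to B$ has degree at least $\lfloor 2\sqrt q/(g+2)\rfloor^{g^2}$.
\end{enumerate}
\end{theorem}

Thus for fixed $g$, the worst case has order exactly $q^{g^2/2}$ as $q$ runs through all prime powers. There is no hypothesis on the Newton polygon, the endomorphism algebra or the polarizations.

The exponent is easiest to see in a simple ordinary isogeny class with Frobenius $\pi$. Using canonical lifts, Deligne \cite{Deligne} identifies its members with fractional ideals of $R=\Z[\pi,q/\pi]$ (see also \cite{Howe, Marseglia}), and the discriminant of $R$ is $O(q^{g^2})$. If the two ideals are invertible, a bound of order $q^{g^2/2}$ is simply Minkowski's bound for ideal classes. There are three obstacles to going further. The ideals need not be invertible, and if one passes through the maximal order one pays for its index twice. A general isogeny class is not described by ideals of $R$. Finally, if $A$ is not simple, then a short nonzero vector of $\Hom(A,B)$ need not be an isogeny.

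The key step is Proposition \ref{global}. It says that when $\End(A)$ is commutative, the suitably normalized covolume of $\Hom(A,B)$ is at most that of $R$. This is a local statement, and the difficulty lies at $p$. We put pairs of Dieudonn\'e modules in an algebraic family, express the statement as the integrality of certain functions on this family, and show that it is enough to check integrality at ordinary points. Abelian varieties which are not simple, or which have noncommutative endomorphisms, are then handled using Milne's formula \cite{Milne} for the order of $\Ext^1(A,B)$ and a pigeonhole argument. The general strategy of producing isogenies from discriminant bounds and the geometry of numbers is that of \cite{MW2} and \cite{GR}.

\subsection*{Application to polarizations}
The same method applies to symmetric homomorphisms $A\to A^\vee$. Write the characteristic polynomial of Frobenius as $f(x)=x^gh(x+q/x)$, where $h$ is monic of degree $g$. By Tate \cite{Tate}, the ring $\End(A)$ is commutative if and only if $f$ is separable.

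\begin{theorem}\label{pol}
Let $g\geq 1$.
\begin{enumerate}
\item Every $g$-dimensional abelian variety over $\Fq$ with commutative endomorphism ring has a polarization of degree at most $\disc(h)\leq (4\sqrt q)^{g(g-1)}$.
\item If $q$ is large enough in terms of $g$, then there is such an abelian variety all of whose polarizations have degree at least $\bigl(\sqrt q/(g+2)\bigr)^{g(g-1)}$.
\end{enumerate}
\end{theorem}

We do not know whether a bound of order $q^{g(g-1)/2}$ holds without the commutativity hypothesis.

\subsection*{Plan for the rest of the paper}
Section 2 contains the local integrality statement. We apply it to simple abelian varieties in Section 3, and prove the upper bounds of Theorems \ref{main} and \ref{pol} in Sections 4 and 5. The lower bounds are proved in Section 6.

\section{The local statement}
In this section, we prove a statement in linear algebra which applies both to Tate modules and to Dieudonn\'e modules. Put $n=2g$, and let $\mu$ be the diagonal matrix with $g$ entries equal to $1$ followed by $g$ entries equal to $p$. Let $\Ok$ be a discrete valuation ring of characteristic zero, with maximal ideal $\m$ and fraction field $L$. Its residue characteristic is arbitrary.

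\subsection{Cyclic diagrams}

\begin{definition}
For $u=(u_1,\dots,u_a)\in\GL_n(\Ok)^a$, let $M(u)$ be the cyclic diagram
\[
M_0\xrightarrow{F_1}M_1\xrightarrow{F_2}\cdots\xrightarrow{F_a}M_a=M_0,\qquad M_i=\Ok^n,\quad F_i=u_i\mu .
\]
\begin{enumerate}
\item Let $\Hom(u,u')$ be the module of tuples $X=(X_i)_{i\in\Z/a}$ of linear maps $X_i:M_i\to M_i'$ such that $X_iF_i=F_i'X_{i-1}$.
\item Let $\Alt(u)$ be the module of tuples $\lambda=(\lambda_i)_{i\in\Z/a}$ of alternating forms $\lambda_i:M_i\times M_i\to\Ok$ such that $\lambda_i(F_ix,F_iy)=p\,\lambda_{i-1}(x,y)$.
\end{enumerate}
\end{definition}

Let $\pi$ be the endomorphism of $M(u)$ obtained by going once around the cycle, and let $f_u$ be its characteristic polynomial on $M_0$. As each $pF_i^{-1}$ is integral, $\bar\pi=q\pi^{-1}$ and $s=\pi+\bar\pi$ are also endomorphisms of $M(u)$. Over $L$ the $F_i$ are invertible, so $X$ and $\lambda$ are determined by $X_0$ and $\lambda_0$.

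Suppose that $f_u=f_{u'}$ is separable. Then $\Hom(u,u')\otimes L$ is free of rank one over $L[\pi]$. For a generator $X$, we set
\[
\kappa(u,u')=\frac{X\wedge X\pi\wedge\dots\wedge X\pi^{n-1}}{q^{g(g-1)/2}\det X_0}\in\ext^n\Hom(u,u')\otimes L .
\]
Next, suppose that $f_u$ is separable and \emph{symmetric}, that is, of the form $x^gh(x+q/x)$. Its roots then fall into $g$ pairs $\{\alpha,q/\alpha\}$, and $\Alt(u)\otimes L$ is free of rank one over $L[s]$, where $(\lambda s)(x,y)=\lambda(sx,y)$. For a generator $\lambda$, we set
\[
\kappa^+(u)=\frac{\lambda\wedge\lambda s\wedge\dots\wedge\lambda s^{g-1}}{\Pf\lambda_0}\in\ext^g\Alt(u)\otimes L .
\]
In both cases, a change of generator multiplies the numerator and the denominator by the same norm, so these elements are well defined.

\begin{proposition}\label{local}
Whenever they are defined, $\kappa(u,u')$ lies in $\ext^n\Hom(u,u')$ and $\kappa^+(u)$ lies in $\ext^g\Alt(u)$.
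\end{proposition}

Both $\Hom(u,u')$ and $\Alt(u)$ are saturated submodules of $\Mat_n(\Ok)^a$. So the proposition says that the coordinates of $\kappa$ and $\kappa^+$, in the standard bases of the exterior powers of $\Mat_n(L)^a$, lie in $\Ok$. In particular, we may replace $\Ok$ by a discrete valuation ring which dominates it and contains the roots $\alpha_1,\dots,\alpha_n$ of $f_u$. We write $V=\prod_{i<j}(\alpha_i-\alpha_j)$.

\subsection{Two special cases}

\begin{lemma}\label{unit}
Proposition \ref{local} holds if $p$ is a unit in $\Ok$.
\end{lemma}
\begin{proof}
Here the $F_i$ are isomorphisms, so we may work on $M_0$ alone. Choose bases of $M_0$ and $M_0'$ in which the two Frobenius matrices $\pi$ and $\pi'$ are upper triangular with diagonal $(\alpha_1,\dots,\alpha_n)$. This changes $\kappa$ and $\kappa^+$ only by units.

The module $\Hom(u,u')$ is the kernel of $T(Y)=\pi'Y-Y\pi$. As the $\alpha_i$ are distinct, its elements are upper triangular, and passing to the diagonal identifies it with a lattice $H\subset\Ok^n$. Let $N$ be the module of strictly upper triangular matrices. If $Y$ is diagonal then $T(Y)\in N$, and $Y$ lies in $H$ if and only if $T(Y)\in T(N)$. Therefore $\Ok^n/H$ embeds in $N/T(N)$. The eigenvalues of $T$ on $N$ are the $\alpha_i-\alpha_j$ with $i<j$, so $\ext^nH$ contains $V\cdot\ext^n\Ok^n$. On the other hand, $\det X_0$ is the product of the diagonal entries of $X_0$. By Vandermonde's formula, $\kappa$ is thus $\pm Vq^{-g(g-1)/2}$ times the standard generator of $\ext^n\Ok^n$. This proves the first assertion.

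For $\kappa^+$, order the roots so that $\alpha_i\alpha_{n+1-i}=q$, and let $e_1,\dots,e_n$ be the chosen basis. The module $\Alt(u)$ is the kernel of $T(\lambda)=\lambda(\pi\cdot,\pi\cdot)-q\lambda$. It lies in the module $P$ of alternating forms with $\lambda(e_i,e_j)=0$ for $i+j\leq n$. Let $N\subset P$ consist of the forms which also vanish for $i+j=n+1$, so that $T(P)\subset N$. The $g$ values $\lambda(e_k,e_{n+1-k})$, for $k\leq g$, identify $P/N$ with $\Ok^g$. As before, they identify $\Alt(u)$ with a lattice $H\subset\Ok^g$ such that $\Ok^g/H$ embeds in $N/T(N)$. The eigenvalues of $T$ on $N$ are the $\alpha_i\alpha_j-q$ with $i<j$ and $i+j>n+1$. There are two of them for each pair $k<l\leq g$, and their product is
\[
\Bigl(\frac{q\alpha_l}{\alpha_k}-q\Bigr)\Bigl(\frac{q^2}{\alpha_k\alpha_l}-q\Bigr)=\frac{q^2}{\alpha_k}(s_k-s_l),\qquad\text{where } s_k=\alpha_k+\frac q{\alpha_k}.
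\]
Hence $\ext^gH$ contains $V^+\cdot\ext^g\Ok^g$, where $V^+=\prod_{k<l}(s_k-s_l)$. Up to sign, the Pfaffian of an element of $P$ is the product of its $g$ coordinates, and $s$ multiplies the $k$-th coordinate by $s_k$. So $\kappa^+$ is $\pm V^+$ times the standard generator, and the lemma follows.
\end{proof}

Now write
\[
f_u(x)=\sum_{k=0}^n(-1)^k\,q^{\max(0,k-g)}\,b_k(u)\,x^{n-k}.
\]
The matrix $\ext^k\mu$ is divisible by $p^{\max(0,k-g)}$, so each $b_k$ is a polynomial with integer coefficients in the entries of $u$. We have $b_0=1$ and $b_n=\prod\det u_i$. The polynomial $f_u$ is symmetric if and only if $b_{n-k}=b_k$ for $0\leq k<g$.

\begin{lemma}\label{ordinary}
Proposition \ref{local} holds if $p\in\m$, $b_g$ is a unit, and the polynomials $\sum_{k\leq g}(-1)^kb_kx^{g-k}$ and $\sum_{k\geq g}(-1)^kb_kx^{n-k}$ are separable modulo $\m$.
\end{lemma}
\begin{proof}
Reducing $f_u(x)$ and $q^{-g}f_u(qx)$ modulo $\m$, we see that $g$ of the roots are units which are distinct modulo $\m$, and that the other $g$ are $q$ times units which are distinct modulo $\m$. In particular, $V$ is a unit times $q^{g(g-1)/2}$. Moreover, the $n$ pairs $(\alpha_j,q/\alpha_j)$ are distinct modulo $\m$, so $\Ok[\pi,\bar\pi]=\Ok^n$ by Nakayama's lemma.

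It follows that $M(u)$ is a direct sum of diagrams of rank one, one for each root $\alpha$. In such a summand, the maps are scalars which divide $p$ and have product $\alpha$. After rescaling the bases, they are $(1,\dots,1,\alpha)$ if $\alpha$ is a unit, and $(p,\dots,p,p\alpha/q)$ otherwise. The same applies to $M(u')$, so we may take $X$ to be an isomorphism. Then $\Hom(u,u')=X\cdot\Ok^n$, and the numerator of $\kappa$ is $V$ times a generator. So $\kappa$ is integral.

If $f_u$ is symmetric, pair the basis vectors of the summands for $\alpha$ and $q/\alpha$ with value $1$, for each unit root $\alpha$. This gives an element $\lambda\in\Alt(u)$ whose Pfaffian is a unit. So $\kappa^+$ is integral.
\end{proof}

\subsection{Reduction to the ordinary case}

We will deduce the general case by checking integrality in codimension one. Arguments of this kind are familiar from the construction of the regular centralizer \cite[\S 2.1]{Ngo}. The dimension count that we need is analogous to the flatness of the Steinberg map on the Vinberg monoid (see \cite{Bouthier}), and we prove it directly.

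\begin{lemma}\label{fibres}
Over $\overline{\F}_p$, every fibre of $b=(b_1,\dots,b_n):\GL_n^a\to\mathbb{A}^n$ has codimension at least $n$.
\end{lemma}
\begin{proof}
Let $S_c$ denote the variety of $g\times g$ matrices of corank $c$. We first prove the following claim. Let $c=\max c_i$. Then the locus in $\prod S_{c_i}$ where $P=A_a\cdots A_1$ has a prescribed characteristic polynomial has codimension at least $g-c$.

After a cyclic permutation, we may assume that $c_1=c$. Let $r_i$ be the rank of $A_i\cdots A_1$. Then $r_1=g-c$, and $k_i=r_{i-1}-r_i$ is the dimension of the intersection of $\ker A_i$ with the image of $A_{i-1}\cdots A_1$. Prescribing $k_i$ is a Schubert condition on $\ker A_i$, of codimension $k_i(k_i+g-c_i-r_{i-1})$. This is at least $k_i$, because $c_i+r_{i-1}\leq g$. So the locus where $P$ has rank $r$ has codimension at least $g-c-r$.

This locus is stable under the action $A_a\mapsto\gamma A_a$ of $\GL_g$. At a point of it, write $P=UW$, where $U$ and $W$ have rank $r$ and sizes $g\times r$ and $r\times g$. The characteristic polynomial of $\gamma P$ is $x^{g-r}$ times that of $W\gamma U$. The linear map $\gamma\mapsto W\gamma U$ from $\Mat_g$ to $\Mat_r$ is surjective, and the $r\times r$ matrices with a given characteristic polynomial have codimension $r$. So prescribing the characteristic polynomial imposes $r$ further conditions along every orbit. This proves the claim.

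Now let $A_i$ be the upper left $g\times g$ block of $u_i$, and let $D_i$ be the lower right $g\times g$ block of $u_i^{-1}$. Reducing the matrices $\pi$ and $\bar\pi$ modulo $p$, we find that for $k\leq g$,
\[
\Tr\ext^k(A_a\cdots A_1)=b_k,\qquad \Tr\ext^k(D_1\cdots D_a)=b_{n-k}/b_n .
\]
On a fibre of $b$, the characteristic polynomials of these two products are therefore constant, and so is $\prod\det u_i$.

The matrices $A_i$ and $D_i$ have the same corank $c_i$. Indeed, if $E_1$ and $E_2$ are the spans of the first and last $g$ basis vectors, both kernels are isomorphic to $u_iE_1\cap E_2$. Let $G_c\subset\GL_n$ be the locus where this corank is $c$. It has codimension $c^2$. Block diagonal matrices act on $G_c$ on the left and on the right. The map $G_c\to S_c\times S_c$ given by $u\mapsto(A,D)$ is equivariant, and the action on its target is transitive. If $c\geq1$, the same is true of the map $u\mapsto(A,D,\det u)$ to $S_c\times S_c\times\mathbb{G}_m$, since there are matrices $\gamma$ of arbitrary nonzero determinant with $A\gamma=A$. So inverse images under these maps preserve codimension.

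We now apply the claim to both products. The part of a fibre of $b$ which lies in $\prod G_{c_i}$ has codimension at least $2g$ in $\GL_n^a$ if $c=\max c_i$ is zero. Otherwise, it has codimension at least
\[
c^2+2(g-c)+1=2g+(c-1)^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
By Lemma \ref{unit}, we may assume that $p\in\m$, so that $\Ok$ is a $\Z_{(p)}$-algebra. Put $\delta=an^2-n$.

We start with $\kappa$. Let $Z\subset\GL_n^a\times\GL_n^a$ be the affine $\Z_{(p)}$-scheme defined by the $n$ equations $b(u)=b(u')$. Our data give an $\Ok$-point $z$ of $Z$. Let $Y$ be a reduced irreducible component of $Z$ through which $z$ factors. Then $Y$ is flat over $\Z_{(p)}$, and $\dim Y_\Q\geq 2an^2-n=2\delta+n$.

Let $Y^\circ\subset Y$ be the open set where $p\cdot\disc(f_u)$ is invertible. It contains the generic point of $z$. On $Y^\circ$ the linear equations defining $\Hom(u,u')$ have constant rank. Their solutions thus form a vector bundle, which locally has a section $X$ with $\det X_0$ invertible. So the coordinates of $\kappa$ are regular functions on $Y^\circ$. It is enough to prove that they are integral over the coordinate ring of $Y$, for then their values at $z$ are integral over $\Ok$.

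Let $\tilde Y$ be the normalization of $Y$, which is finite over $Y$. We must show that the coordinates of $\kappa$ lie in the local ring $\Ok_E$ of each prime divisor $E$ of $\tilde Y$. This is the assertion of the proposition for the tautological $\Ok_E$-point of $Z$. If $p$ is a unit in $\Ok_E$, it holds by Lemma \ref{unit}. Otherwise, $E$ is an irreducible component of $\tilde Y_{\F_p}$, and so $\dim E=\dim Y_\Q\geq2\delta+n$. By Lemma \ref{fibres}, the fibres of $b:E\to\mathbb{A}^n_{\F_p}$ have dimension at most $2\delta$. Hence this map is dominant. In other words, $b_1,\dots,b_n$ are algebraically independent over $\F_p$ in the residue field of $\Ok_E$, and Lemma \ref{ordinary} applies.

For $\kappa^+$, we run the same argument on the subscheme $Z\subset\GL_n^a$ defined by the $g$ equations $b_{n-k}=b_k$, for $0\leq k<g$. Now a divisor $E$ in characteristic $p$ has dimension at least $\delta+g$, and the fibres of $(b_1,\dots,b_g):E\to\mathbb{A}^g_{\F_p}$ have dimension at most $\delta$. So $b_1,\dots,b_g$ are algebraically independent on $E$. The second polynomial of Lemma \ref{ordinary} is here the reciprocal of the first, so that lemma applies again.
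\end{proof}

\section{Lattices of homomorphisms}
\textbf{From now on, we put $\rho=4\sqrt q$.}

Let $A$ be an abelian variety of dimension $g$ over $\Fq$, with Frobenius $\pi$ and characteristic polynomial $f$. Let $s=\pi+q/\pi$, and let $\NS(A)$ be the group of symmetric homomorphisms $A\to A^\vee$.

\begin{proposition}\label{global}
Suppose that $f$ is separable. Let $\phi:A\to B$ be an isogeny, and let $\lambda$ be a polarization of $A$. Then
\[
\frac{\phi\wedge\phi\pi\wedge\dots\wedge\phi\pi^{2g-1}}{q^{g(g-1)/2}\deg\phi}\in\ext^{2g}\Hom(A,B)
\quad\text{and}\quad
\frac{\lambda\wedge\lambda s\wedge\dots\wedge\lambda s^{g-1}}{\sqrt{\deg\lambda}}\in\ext^g\NS(A).
\]
\end{proposition}
\begin{proof}
The degree of $\lambda$ is a square, so both elements are rational. We check integrality at each prime, using Tate's theorem on homomorphisms (\cite{Tate}, and \cite{WM} at $p$).

Let $\ell\neq p$ and $\Ok=\Z_\ell$. Choose $u$ so that $F_1$ is the matrix of $\pi$ on $T_\ell A$ and the other $F_i$ are the identity. Choose $u'$ in the same way for $B$. Then $\Hom(A,B)\otimes\Z_\ell=\Hom(u,u')$, and the Weil pairing gives $\NS(A)\otimes\Z_\ell=\Alt(u)$.

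At $p$, let $\Ok=W=W(\Fq)$, with Frobenius automorphism $\sigma$. If $\mathbb{D}$ is the contravariant Dieudonn\'e module of a $g$-dimensional abelian variety, then $\mathbb{D}\otimes_{\Z_p}W=\bigoplus_{i\in\Z/a}M_i$, where each $M_i$ is free of rank $2g$. The operator $F$ induces linear maps $M_{i-1}\to M_i$ with cokernel $(W/p)^g$. By the elementary divisor theorem, we may choose a basis of each $M_{i-1}$ so that this map has the form $u_i\mu$. The Frobenius endomorphism acts as $F^a$. Taking $u$ and $u'$ to come from $B$ and $A$, we get $\Hom(A,B)\otimes W=\Hom(u,u')$. Similarly, $\NS(A)\otimes\Z_p$ is the module of alternating forms on $\mathbb{D}(A^\vee)$ with $\langle Fx,Fy\rangle=p\,\sigma\langle x,y\rangle$. So $\NS(A)\otimes W=\Alt(u'')$, where $u''$ comes from $A^\vee$.

At every prime, $\deg\phi$ and $\sqrt{\deg\lambda}$ agree up to units with the corresponding determinant and Pfaffian. The result now follows from Proposition \ref{local}.
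\end{proof}

We will also use the following theorem of Milne \cite[Theorem 3]{Milne}. Here $\Ext^1$ is taken in the category of commutative group schemes of finite type over $\Fq$, and $\Tr$ denotes the trace on the Tate module.

\begin{theorem}[Milne]\label{milne}
Let $A$ and $B$ be abelian varieties over $\Fq$ of dimensions $g$ and $g'$, with Frobenius eigenvalues $(\alpha_i)$ and $(\beta_j)$. Let $(x_i)$ and $(y_j)$ be bases of $\Hom(A,B)$ and $\Hom(B,A)$. Then $\Ext^1(A,B)$ is finite, and
\[
\#\Ext^1(A,B)\cdot\bigl|\det\Tr(y_jx_i)\bigr|=q^{gg'}\prod_{\alpha_i\neq\beta_j}\Bigl|1-\frac{\alpha_i}{\beta_j}\Bigr| .
\]
\end{theorem}

The product has at most $4gg'$ factors, each of which is at most $2$. The two factors on the left are positive integers, so each of them is at most $\rho^{2gg'}$.

\begin{proposition}\label{simple}
Let $A$ and $B$ be isogenous simple abelian varieties of dimension $g$. There is a norm $|\cdot|$ on $\Hom(A,B)\otimes\R$ with the following properties.
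\begin{enumerate}
\item We have $\deg x\leq|x|^{2g}$ for all $x\in\Hom(A,B)$.
\item For every integer $m\geq0$, there are $m+1$ distinct elements of $\Hom(A,B)$ whose mutual distances are at most $2g\,(m\rho^{g^2})^{1/2g}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \cite{Tate}, the algebra $D=\End(A)\otimes\Q$ is a division algebra of some dimension $e^2$ over $\Q(\pi)$, with $e\,[\Q(\pi):\Q]=2g$. So $e\leq 2g$, and $D$ has dimension $N=2ge$ over $\Q$. Fix a Rosati involution $\dagger$ on $D$, and an isogeny $\phi:A\to B$ of degree $d$. For $y\in D\otimes\R$, put
\[
\|\phi y\|^2=d^{1/g}\Tr(y^\dagger y),\qquad\|y\phi^{-1}\|^2=d^{-1/g}\Tr(y^\dagger y).
\]
These are Euclidean norms on $\Hom(A,B)\otimes\R$ and $\Hom(B,A)\otimes\R$. Let $v$ and $v'$ be the covolumes of the two lattices. For $y\in D$, the $2g$ eigenvalues of $y^\dagger y$ are real and nonnegative \cite[\S21]{Mumford}, and their product is $(\deg y)^2$. The inequality of arithmetic and geometric means gives
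\begin{equation}\label{amgm}
\deg x\leq\bigl(\|x\|^2/2g\bigr)^g
\end{equation}
for $x$ in either lattice. So $|x|=\|x\|/\sqrt{2g}$ has the first property. We now show that
\begin{equation}\label{covol}
v^{1/N}\leq\sqrt e\,\rho^{g/2}.
\end{equation}

\subsubsection*{Case 1: $e=1$.}
Here $f$ is separable and $\dagger$ is complex conjugation. The lattice $\phi\Z[\pi]$ has covolume $d\,|\disc f|^{1/2}$. By Proposition \ref{global},
\[
v\leq\frac{|\disc f|^{1/2}}{q^{g(g-1)/2}}\leq\frac{(2\sqrt q)^{g(2g-1)}}{q^{g(g-1)/2}}\leq\rho^{g^2},
\]
which is \eqref{covol}.

\subsubsection*{Case 2: $e\geq2$.}
The trace pairing makes our two Euclidean spaces dual to each other. So $vv'$ is the determinant in Theorem \ref{milne}, and $vv'\leq\rho^{2g^2}$. Every nonzero element of $\Hom(B,A)$ is an isogeny, and so has length at least $\sqrt{2g}$ by \eqref{amgm}. By Minkowski's theorem for a cube, some nonzero element has length at most $\sqrt N\,v'^{1/N}$. Hence $v'^{1/N}\geq e^{-1/2}$. It follows that $v^{1/N}\leq\sqrt e\,\rho^{g/e}$, which implies \eqref{covol}.

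\medskip
The second property is trivial for $m=0$. For $m\geq1$, Blichfeldt's theorem \cite[Chapter III]{Cassels} shows that some translate of a closed cube of volume $mv$ contains $m+1$ lattice points. The diameter of this cube for the norm $|\cdot|$ is $\sqrt e\,(mv)^{1/N}$. By \eqref{covol}, this is at most $e\,m^{1/2g}\rho^{g/2}$. As $e\leq2g$, the proposition follows.
\end{proof}

\section{Isogenies}
In this section, we prove the first part of Theorem \ref{main}. Choose abelian subvarieties
\[
0=A^0\subset A^1\subset\dots\subset A^k=A
\]
whose quotients $A_j=A^j/A^{j-1}$ are simple, and put $g_j=\dim A_j$. Let $B^j$ be the image of $A^j$ under some fixed isogeny $A\to B$. Then $B_j=B^j/B^{j-1}$ is isogenous to $A_j$. Put
\[
H_j=\Hom(A_j,B_j),\qquad H=H_1\oplus\dots\oplus H_k .
\]
A homomorphism $A\to B$ which respects the filtrations induces an element of $H$. Let $\Lambda\subset H$ be the subgroup of elements obtained in this way.

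\begin{lemma}\label{index}
The index of $\Lambda$ in $H$ is at most $\prod_{i<j}\rho^{2g_ig_j}$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Let $P$ be the group of homomorphisms $A^{k-1}\to B^{k-1}$ which respect the filtrations, and let $\Lambda'$ be its image in $H_1\oplus\dots\oplus H_{k-1}$. Let $\xi_A\in\Ext^1(A_k,A^{k-1})$ and $\xi_B\in\Ext^1(B_k,B^{k-1})$ be the classes of $A$ and $B$. A pair $(w,x)\in P\oplus H_k$ comes from a homomorphism $A\to B$ if and only if
\[
w_*\xi_A-x^*\xi_B=0\quad\text{in }\Ext^1(A_k,B^{k-1}).
\]
The left side is additive in $(w,x)$. So the index of $\Lambda$ in $\Lambda'\oplus H_k$ is at most $\#\Ext^1(A_k,B^{k-1})$. By Theorem \ref{milne}, this is at most $\rho^{2g_k(g_1+\dots+g_{k-1})}$.
\end{proof}

Give each $H_j$ the norm of Proposition \ref{simple}, and put $r_j(m)=2g_j(m\rho^{g_j^2})^{1/2g_j}$.

\begin{lemma}\label{pigeon}
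There are positive integers $m_1,\dots,m_k$ with $\prod m_j\leq[H:\Lambda]$, and an element $x=(x_j)\in\Lambda$, such that $0<|x_j|\leq k\,r_j(m_j)$ for every $j$.
\end{lemma}
\begin{proof}
We define the $m_j$ in order. Given $m_1,\dots,m_{j-1}$, let $m_j$ be the least positive integer for which there is an element $x^{(j)}\in\Lambda$ with
\[
x^{(j)}_j\neq0,\qquad|x^{(j)}_i|\leq r_i(m_i)\ \text{ for }i\leq j,\qquad x^{(j)}_i=0\ \text{ for }i>j .
\]
Such an integer exists, because $\Lambda\cap H_j\neq0$.

By Proposition \ref{simple}, there is a set $\Sigma_j\subset H_j$ of $m_j$ elements whose mutual distances are at most $r_j(m_j-1)$. Suppose that two distinct elements of $\prod\Sigma_j$ differ by an element of $\Lambda$, and let $j$ be the last index at which they differ. Then $m_j\geq2$, and their difference contradicts the minimality of $m_j$. So $\prod\Sigma_j$ injects into $H/\Lambda$, which gives the bound on $\prod m_j$.

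Finally, let $x=\sum\epsilon_jx^{(j)}$ with $\epsilon_j\in\{0,1\}$. The coordinate $x_j$ depends only on $\epsilon_j,\dots,\epsilon_k$, and it changes when $\epsilon_j$ changes. Choosing $\epsilon_k,\dots,\epsilon_1$ in this order, we can make every $x_j$ nonzero. The upper bound on $|x_j|$ is the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Let $x$ be as in Lemma \ref{pigeon}, and let $\psi:A\to B$ be a homomorphism which respects the filtrations and induces $x$. Each $x_j$ is a nonzero map between simple abelian varieties, and hence is an isogeny. By the snake lemma, $\psi$ is an isogeny of degree $\prod\deg x_j$. Proposition \ref{simple} and Lemmas \ref{index} and \ref{pigeon} give
\[
\deg\psi\leq\prod_j(2kg_j)^{2g_j}\,m_j\,\rho^{g_j^2}\leq(2g^2)^{2g}\,\rho^{\sum_jg_j^2+2\sum_{i<j}g_ig_j}=(2g^2)^{2g}\rho^{g^2}.
\]
We have $4g^4\leq8^g$ for every integer $g\geq1$. So the right side is at most $(8\rho)^{g^2}=(32\sqrt q)^{g^2}$.
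\end{proof}

\section{Polarizations}
To produce a polarization, we need a lattice point in an orthant. We use Chalk's theorem \cite{Chalk}: every translate of a lattice of covolume $v$ in $\R^g$ contains a point whose coordinates are all positive and have product at most $v$.

\begin{proof}[Proof of Theorem \ref{pol}, part 1]
Fix a polarization $\lambda$ of $A$, and put $\chi=\sqrt{\deg\lambda}$. The Rosati involution on $\End(A)\otimes\Q=\Q[\pi]$ sends $\pi$ to $q/\pi$, so $\NS(A)\otimes\Q=\lambda\Q[s]$. The roots $s_1,\dots,s_g$ of $h$ are real and distinct. For $y\in\Q[s]$, let $y_1,\dots,y_g$ be its values at these roots. The map
\[
\lambda y\mapsto\chi^{1/g}(y_1,\dots,y_g)
\]
embeds $\NS(A)$ as a lattice in $\R^g$. The polarizations are the lattice points with positive coordinates \cite[\S21]{Mumford}. As $\deg(\lambda y)=\chi^2\prod y_i^2$, the degree of a polarization is the square of the product of its coordinates.

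The sublattice $\lambda\Z[s]$ has covolume $\chi\sqrt{\disc h}$. By Proposition \ref{global}, the covolume of $\NS(A)$ is therefore at most $\sqrt{\disc h}$. Chalk's theorem now gives a polarization of degree at most $\disc h$. Finally, $|s_i-s_j|\leq\rho$, so $\disc h\leq\rho^{g(g-1)}$.
\end{proof}

\section{Lower bounds}
Our examples are isogenous to products of ordinary elliptic curves whose traces are congruent modulo a large integer.

\begin{lemma}\label{traces}
Let $m$ be an integer with $1\leq m\leq2\sqrt q/(g+2)$. There are distinct integers $t_1,\dots,t_g$, prime to $p$, such that $t_j\equiv q+1\pmod m$ and $4q-t_j^2\geq4m^2$.
\end{lemma}
\begin{proof}
The interval $[-gm,gm]$ contains $2g$ consecutive terms of the progression $q+1+m\Z$. If $p$ divided two consecutive terms, it would divide both $m$ and $q+1$, which is impossible. So at least $g$ of these terms are prime to $p$. They satisfy $t^2+4m^2\leq(g+2)^2m^2\leq4q$.
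\end{proof}

We recall Deligne's theorem \cite{Deligne}. Taking the first homology of the canonical lift gives an equivalence from ordinary abelian varieties over $\Fq$ to pairs $(T,F)$. Here $T$ is a free $\Z$-module of finite rank, and $F$ is an endomorphism which is semisimple over $\Q$. Its eigenvalues must have complex absolute value $\sqrt q$, half of them must be $p$-adic units, and $qF^{-1}$ must preserve $T$. The degree of an isogeny is the order of the cokernel of the corresponding map of lattices.

\begin{proof}[Proof of Theorem \ref{main}, part 2]
Let $m=\lfloor2\sqrt q/(g+2)\rfloor$. We may assume that $m\geq1$. Choose the $t_j$ as in Lemma \ref{traces}, and let $\pi_j$ be a root of $x^2-t_jx+q$. Put $R'=\prod\Z[\pi_j]$, $\pi=(\pi_j)$ and $s=(t_j)$. The subring
\[
R=\Z[\pi,q/\pi]=\Z[s]\oplus\Z[s]\pi
\]
has index $\prod_{i<j}(t_i-t_j)^2\geq m^{g(g-1)}$ in $R'=\Z^g\oplus\Z^g\pi$. The norm $q+1-t_j$ of $\pi_j-1$ is divisible by $m$, so $I_j=\Z m+\Z(\pi_j-1)$ is an ideal of index $m$ in $\Z[\pi_j]$. Let $I=\prod I_j$, and let $A$ and $B$ correspond to $(R,\pi)$ and $(I,\pi)$.

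An isogeny $A\to B$ is given by multiplication by an element $x=(x_j)\in I$ with every $x_j\neq0$. If $x_j$ is real, it is a multiple of $m$. Otherwise, its imaginary part has absolute value at least $\frac12(4q-t_j^2)^{1/2}\geq m$. In both cases $x_j\bar x_j\geq m^2$. So the degree of the isogeny is
\[
[I:xR]=[R':R]\prod_j\frac{x_j\bar x_j}{m}\geq m^{g(g-1)}\,m^g=m^{g^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{pol}, part 2]
Put $z=\sqrt q/(g+2)$. For large $q$, at most three primes in $[z,2z]$ divide $q(q-1)$. So this interval contains a prime $\ell$ which does not divide $q(q-1)$. Apply Lemma \ref{traces} with $m=\ell$, and let $A_0$ be a product of ordinary elliptic curves with traces $t_1,\dots,t_g$. Its characteristic polynomial is separable.

By Hensel's lemma, $x^2-t_jx+q$ has a root $\alpha_j\in\Z_\ell$ with $\alpha_j\equiv1\pmod\ell$. Choose eigenvectors $e_j,e_j'\in T_\ell A_0\otimes\Q_\ell$ for $\pi$, with eigenvalues $\alpha_j$ and $q/\alpha_j$. The lattice
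\[
T=\Z_\ell[\pi](e_1+\dots+e_g)\oplus\Z_\ell e_1'\oplus\dots\oplus\Z_\ell e_g'
\]
is stable under $\pi$, and so is the Tate module of an abelian variety $A$ isogenous to $A_0$. The first summand has index divisible by $\ell^{g(g-1)/2}$ in $\bigoplus\Z_\ell e_j$, by Vandermonde's formula.

The Weil pairing of a polarization of $A$ satisfies $\langle\pi x,\pi y\rangle=q\langle x,y\rangle$. So the only eigenvectors which pair nontrivially are $e_j$ and $e_j'$. The pairing is integral on $T$, and hence $\langle e_j,e_j'\rangle=\langle e_1+\dots+e_g,e_j'\rangle\in\Z_\ell$. It is therefore integral on the larger lattice spanned by all the $e_j$ and $e_j'$. It follows that its determinant on $T$, and hence the degree of the polarization, is divisible by $\ell^{g(g-1)}$. As $\ell\geq z$, the theorem follows.
\end{proof}

\end{document}
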